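\documentclass[11pt]{amsart}
\usepackage{parskip,geometry,amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathcal{A}}
\newcommand\W{\mathcal{W}}
\newcommand\eps{\varepsilon}
\newcommand\del{\partial}
\newcommand\ext{\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remarkx}{Remark}
\renewcommand{\theremarkx}{\Alph{remarkx}}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal multiplicity for $\eps$-regularity]{On the Optimal Range of Multiplicities in the $\eps$-Regularity Theorem for Stationary Integral Varifolds}
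\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker-Kahn, Minter and Wickramasekera proved an $\eps$-regularity theorem for stationary integral varifolds near a plane of multiplicity $2$. It applies to every stationary $2$-valued Lipschitz graph, and it has been suggested that it extends to all multiplicities $Q$. We show that it does not. In every dimension $n\geq 2$ and codimension $k\geq 2$, its Lipschitz estimate holds for stationary $Q$-valued Lipschitz graphs if and only if $Q\leq 2$. The counterexample is an entire stationary $3$-valued Lipschitz graph in $\R^4$ with sublinear growth, whose tangent cone at the origin is the cone over the edges of a regular $4$-simplex.

In codimension one the estimate fails for all $Q\geq 6$. For $Q\geq 8$ the decay estimate at branch points fails as well: there are stationary Lipschitz graphs of arbitrarily small slope whose excess at a branch point decays exactly like $|\log r|^{-1/2}$.
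\end{abstract}

\maketitle

\part{Introduction}

Let $V$ be a stationary integral $n$-varifold in a ball of $\R^{n+k}$ which is close to the plane $P_0=\R^n\times\{0\}$ taken with multiplicity $Q$. If $Q=1$, then by Allard's theorem \cite{All72} $V$ is a smooth graph in the interior. If $Q=2$, rescaled catenoids show that a further hypothesis is needed, and Becker-Kahn, Minter and Wickramasekera \cite{BKMW25} found one. They require $V$ to separate into two sheets inside each cylinder where it is flat and has density $<2$. Their main theorem \cite[Theorem A]{BKMW25} then represents $V$ over $B^n_{1/2}$ by a Lipschitz $2$-valued function $f$. It gives a unique tangent cone $\mathbf C_x$ at each singular point $x$, together with the estimates
\begin{equation}\label{E:lip}
\Lip(f)\leq C\hat E_V,
\end{equation}
\begin{equation}\label{E:decay}
r^{-n-2}\int_{B_r(x)}\dist^2(y,x+\mathbf C_x)\,\ext\|V\|(y)\leq C\hat E_V^2\,r^{2\alpha}.
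\end{equation}
Here $\hat E_V$ is the $L^2$ height excess of $V$ over $P_0$, and $\alpha>0$.

The natural improvement would be to allow every $Q$. Three hypotheses are proposed for this in \cite{BKMW25}. Inside each flat cylinder of density $<Q$, one may ask that $V$ be:
\begin{itemize}
\item a sum of $Q$ smooth minimal graphs (\emph{complete splitting});
\item a sum of two stationary Lipschitz graphs, each with fewer than $Q$ values (\emph{partial splitting});
\item a $Q$-valued Lipschitz graph (\emph{no splitting}).
\end{itemize}
Every stationary $Q$-valued Lipschitz graph satisfies the last hypothesis, which is singled out in \cite{BKMW25} for future work. Krummel, Minter and Wickramasekera \cite[Section 1]{KMW26} later suggested that the theorem generalises to all $Q$, and framed their bound on the branch set so that it would then apply to all such graphs.

We answer this question in the negative, and in codimension at least two we find the exact range of $Q$. We work with a weak form of the expected theorem, in which the varifold is already a graph and the constants may depend on its slope.

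\begin{defn}
We say that \emph{the Lipschitz estimate holds for $(n,k,Q)$} if for every $L>0$ there are $\eps,C>0$ with the following property. Whenever $f:B^n_1\to\A_Q(\R^k)$ has a stationary graph, $\Lip(f)\leq L$ and $\|f\|_{L^2(B_1^n)}<\eps$, we have $\Lip(f|_{B^n_{1/2}})\leq C\|f\|_{L^2(B_1^n)}$.
\end{defn}

\begin{thmx}\label{thm:A}
Let $n\geq 2$.
\begin{enumerate}
\item[(i)] If $k\geq 2$, the Lipschitz estimate holds for $(n,k,Q)$ if and only if $Q\leq 2$.
\item[(ii)] If $k=1$, it fails for every $Q\geq 6$.
\end{enumerate}
In each case of failure there are uniformly Lipschitz functions $f_l:B_1^n\to\A_Q(\R^k)$ with $\sup|f_l|\to0$ whose graphs are stationary, have density $<Q$ everywhere, and all have the same non-planar tangent cone at the origin.
\end{thmx}

The positive half of (i) is \cite[Theorem B]{BKMW25}. The rest is new, and follows by rescaling the entire graphs of the next theorem. Let $\mu=0.9186\ldots$ be the number in $(0,1)$ defined by
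\begin{equation}\label{E:mu}
\cos\tfrac{2\pi\mu}{5}=\tfrac12\cos\tfrac{\pi}{5}.
\end{equation}

\begin{thmx}\label{thm:B}
There are Lipschitz functions $f:\R^2\to\A_Q(\R^k)$ with stationary graph, $f(0)=Q\llbracket0\rrbracket$, and $|Df(x)|\to0$ as $|x|\to\infty$, of the following two kinds.
\begin{enumerate}
\item[(i)] $Q=3$ and $k=2$. The unique tangent cone at the origin is the cone over the edges of a regular $4$-simplex centred at $0$, and $|f(x)|=|x|^{\mu+o(1)}$ as $|x|\to\infty$.
\item[(ii)] $Q=6$ and $k=1$. The tangent cone at the origin is unique and is not a plane.
\end{enumerate}
\end{thmx}

One might still hope for \eqref{E:decay} at points of density $Q$, perhaps assuming small slope or partial splitting. This is also false.

\begin{thmx}\label{thm:C}
Let $n\geq2$, $k\geq1$, $Q\geq8$ and $L>0$. There is $f:B_1^n\to\A_Q(\R^k)$ with $\Lip(f)\leq L$ whose graph $V$ is stationary, has the unique tangent cone $Q|P_0|$ at the origin, and obeys
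$$\lim_{r\downarrow0}\ |\log r|\ r^{-n-2}\int_{B_r}\dist^2(y,P_0)\,\ext\|V\|(y)\in(0,\infty).$$
Moreover, if $\Theta_V<Q$ over a ball $B^n_\varrho(x)\subset B^n_1$, then over $B^n_{\varrho/2}(x)$ the varifold $V$ is a sum of two stationary Lipschitz graphs, each with fewer than $Q$ values.
\end{thmx}

Thus the theorem of \cite{BKMW25} extends to all $Q$ under neither the no splitting nor the partial splitting hypothesis.

\subsection*{Remarks and Future Directions}

\begin{remarkx}[Why $Q=2$ is special]
It is shown in \cite{BKMW25} that a stationary $2$-valued Lipschitz graph has density $\geq2$ wherever its two values agree. This makes the Hardt--Simon inequality available at such points. The simplex cone is a $3$-valued graph whose values all agree at the vertex, yet its density there is $\frac5\pi\arccos(-\frac14)=2.902\ldots<3$. Rescaling Theorem \ref{thm:B}(i) shows that for $Q=3$ even a linear $C^{0,\alpha}$ estimate fails when $\alpha>\mu$.
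\end{remarkx}

\begin{remarkx}[Earlier work]
The $2$-valued theory also includes \cite{BK17,HS24}. For general $Q$, positive results need further hypotheses. Minter and Wickramasekera \cite{MW24} treat stable hypersurfaces with no classical singularities of density $<Q$. Luchese \cite{Luc26} and Stanbury \cite{Sta26} prove $C^{1,\alpha}$ regularity for stationary $W^{2,2}$ graphs of small slope. Theorem \ref{thm:C} shows that without the $W^{2,2}$ assumption not even \eqref{E:decay} survives. Our examples are consistent with the recent bound $n-1$ on the dimension of the singular set of a stationary integral varifold \cite{OAI26}.

Other recent examples include flat singular points of infinite topology in non-Euclidean metrics \cite{DHLS26}, and varifolds of fast volume growth built from weighted pieces of catenoids \cite{CM26}. The rate in Theorem \ref{thm:C} comes from a non-integrable Jacobi field, a mechanism due to Adams and Simon \cite{AS88} for cones with smooth links.
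\end{remarkx}

\begin{remarkx}[What is left open]
We do not decide the Lipschitz estimate for $k=1$ and $Q\in\{3,4,5\}$, nor whether decay at branch points can fail for $3\leq Q\leq7$. Our examples do not satisfy complete splitting, under which \cite{BKMW25} expects the theorem to hold for all $Q$.
\end{remarkx}

\subsection*{Overview of the Proof}

A regular $4$-simplex projects onto a regular pentagon together with its pentagram. These wind once and twice around the centre, so the cone over its edges is a $3$-valued graph. In Part \ref{part:three} we build a minimal surface with the same ten faces and the same dihedral symmetry, which joins this cone to $3|P_0|$ at infinity.

Modulo symmetry there are two half-faces meeting along a free curve. We parametrise both by one strip and minimise the Dirichlet energy of a map into a CAT(0) space, in the spirit of \cite{GS92,KS93}. Mese and Yamada \cite{MY08} earlier used a Douglas-type energy to construct junctions. The main difficulty is to show that the minimiser is a graph. We impose monotonicity as a constraint, in a form invariant under reparametrisation, and then prove that the constraint is inactive. The last step is a version of the Rad\'o--Kneser--Choquet argument.

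In Part \ref{part:one} the symmetry reduces the problem to a scalar equation on a wedge, where the comparison principle is available.

\section{Notation and Preliminaries}

We write $\A_Q(\R^k)$ for the space of unordered $Q$-tuples in $\R^k$, $|M|$ for the varifold of a surface $M$, and $\Theta_V$ for the density of $V$. The graph of a Lipschitz $Q$-valued function is regarded as an integral varifold, counted with multiplicity. The letters $c,C$ denote positive absolute constants, and $A\approx B$ means $cB\leq A\leq CB$.

We check stationarity as follows. The first variation of a minimal surface is the integral of its conormal over its boundary. Hence a locally finite sum of such surfaces in the complement of $0$ is stationary there if the conormals cancel along each edge. If its mass in $B_r$ is $O(r^2)$, a cut-off argument shows that it is stationary across $0$.

\part{Multiplicity Three}\label{part:three}

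\section{Configurations}

For $T\in(-\infty,\infty]$ let $S_T=\{\zeta=t+is:t<T,\ |s|<1\}$, with edges $L_\pm=\{t<T,\ s=\pm1\}$. Fix the angles
$$a^1_+=a^2_-=\pi/5,\qquad a^1_-=a^2_+=2\pi/5.$$

\begin{defn}
A \emph{configuration} on $S_T$ consists of a smooth graph $\Gamma=\{s=\gamma(t),\ t<T\}\subset S_T$ and maps $z^j_\pm=x^j+i\xi^j_\pm:\Omega_\pm\to\C$, $j=1,2$, where $\Omega_+$ and $\Omega_-$ are the parts of $S_T$ above and below $\Gamma$. The maps are smooth up to $\Gamma\cup L_\pm$ and obey:
\begin{enumerate}
\item[(C1)] $x^j$ is a single harmonic function on $S_T$, with $x^j>0$ and $x^j_t>0$. The function $\xi^j_\pm$ is harmonic in $\Omega_\pm$ and vanishes on $\Gamma$.
\item[(C2)] $0\leq\arg z^j_\pm\leq a^j_\pm$. Writing $z^j_\pm=e^{ia^j_\pm}(p-iq)$ with $p,q$ real, we have $q=0$ and $p_s=0$ on $L_\pm$.
\item[(C3)] $Z_\pm=(z^1_\pm,z^2_\pm)$ is weakly conformal.
\end{enumerate}
\end{defn}

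We drop $j$ and $\pm$ when they are fixed. Thus $x=p\cos a+q\sin a$, $q\geq0$ and $p\approx x\approx|z|$. Put $I_\pm=(\xi^1_\pm,\xi^2_\pm)$ and $\psi_j=x^j_t-ix^j_s$. The function $\psi_j$ is holomorphic with positive real part, and (C3) reads
\begin{equation}\label{E:conf}
\psi_1^2+\psi_2^2=\sum_{j}\big(\del_s\xi^j_\pm+i\del_t\xi^j_\pm\big)^2\qquad\text{in }\Omega_\pm.
\end{equation}
Wherever $|\arg\psi_1-\arg\psi_2|<\pi/2$, the left side has no zeros, and has a holomorphic square root $\psi$ whose argument lies between $\arg\psi_1$ and $\arg\psi_2$. The derivative of $x^j$ in the direction $\tau=\bar\psi/|\psi|$ is then
\begin{equation}\label{E:mono}
\del_\tau x^j=\Re(\psi_j\tau)=|\psi_j|\cos(\arg\psi_j-\arg\psi)>0.
\end{equation}

\section{Existence on a Half-Strip}

\begin{prop}\label{prop:exist}
For each $\eps\in(0,1)$ there is a configuration on $S_0$ with $x^2\leq\eps$ and with $x^1=1$ on $\{t=0\}$.
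\end{prop}

\begin{proof}
Put $S=S_0$, $E=\{0\}\times(-1,1)$, $\ell^1=1$ and $\ell^2=\eps$. Call six functions $x^j,\xi^j_\pm$ of finite Dirichlet energy on $S$ \emph{admissible} if, with boundary values taken as traces:
\begin{enumerate}
\item[(A1)] $\xi^j_\pm\geq0$ and $|I_+||I_-|=0$ a.e.;
\item[(A2)] on $E$, $x^j=\ell^j$ and $\xi^j_\pm$ is a non-decreasing function of $\pm s$;
\item[(A3)] on $L_\pm$, $I_\mp=0$, $\xi^j_\pm$ is non-decreasing in $t$, and $x^j\tan a^j_\pm\leq\xi^j_\pm$.
\end{enumerate}
An example is $x^j=\ell^je^t$, $\xi^j_\pm=x^j\tan a^j_\pm\max\{\pm s,0\}$. Truncation preserves admissibility, and the conditions pass to weak limits. So the sum of the six energies has a minimiser, with
$$0\leq x^j\leq\ell^j,\qquad \xi^j_\pm\leq\ell^j\tan a^j_\pm.$$
Traces lie in $H^{1/2}_{\mathrm{loc}}(\del S)$, so a trace which is monotone on each side has no jumps, even at the corners. By the Poincar\'e inequality $\xi^j_\pm\in W^{1,2}(S)$, so its monotone trace on $L_\pm$ tends to $0$ as $t\to-\infty$.

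\textbf{Step 1.} \emph{The functions $x^j$.} With the $\xi^j_\pm$ fixed, $x=x^j$ is the unique minimiser of a convex problem, and it is harmonic in $S$. Extend it by $\ell^j$ to $t>0$, and let $x_h=x(\cdot+h)$ for $h>0$. Since the $\xi^j_\pm$ are monotone on $L_\pm$, both $\min\{x,x_h\}$ and $\max\{x,x_h\}(\cdot-h)$ are competitors. Their energies add up to twice that of $x$. By uniqueness $x\leq x_h$. As (A3) excludes $x\equiv\ell^j$, we get $x_t>0$ and $x>0$ in $S$. The trace of $x$ is now monotone on $L_\pm$, hence continuous, and so $\xi^j_\pm=\ell^j\tan a^j_\pm$ at the corner $\pm i$.

Lowering $x$ preserves (A3), so the even reflection of $x$ across $L_\pm$ is subharmonic. Locally it is an even harmonic function plus the logarithmic potential of a positive measure on $L_\pm$. Hence $\limsup(\pm x_s)\leq0$ at each point of $L_\pm$.

Since $\Re\psi_j>0$, the function $\psi_j$ has finite non-zero non-tangential limits a.e., by the theorems of Fatou and F.~and M.~Riesz. So $\arg\psi_j$ has boundary values in $[0,\pi/2]$ a.e.\ on $L_+$, and in $[-\pi/2,0]$ a.e.\ on $L_-$. By reflection and the Hopf lemma, $\psi_j$ extends across $E$ and is positive there. The maximum principle for bounded harmonic functions gives
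$$|\arg\psi_1-\arg\psi_2|<\pi/2\qquad\text{in }S.$$
Thus $\psi$ is defined on $S\cup E$. Let $v$ be the imaginary part of a primitive of $\psi$. Then $v_s=\Re\psi>0$, and the level curves of $v$ have tangent $\tau$.

\textbf{Step 2.} \emph{Conformality.} Admissibility is preserved by the flow of any compactly supported vector field which is tangent to the sides of $S$ and vanishes near the corners. Therefore the total Hopf differential of the six functions is holomorphic and real along the sides. It extends by reflection to the double of $S$, a sphere with three punctures. Being integrable, it has at most three simple poles, so it vanishes. That is,
\begin{equation}\label{E:hopf}
\psi^2=\sum_{j,\pm}\big(\del_s\xi^j_\pm+i\del_t\xi^j_\pm\big)^2\qquad\text{a.e.\ in }S.
\end{equation}

\textbf{Step 3.} \emph{The two phases.} The pair $I=(I_+,I_-)$ maps into the space $\mathbf T$ made of two closed quadrants glued at their vertices. It minimises energy among maps into $\mathbf T$ with the same trace. Since $\mathbf T$ is a complete CAT(0) space, this minimiser is unique \cite[Theorem 2.2]{KS93}.

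By the Courant--Lebesgue lemma and the continuity of the trace, each point of $\overline S\cup\{-\infty\}$ has a neighbourhood $N$ such that $I$ maps $\del(N\cap S)$ into a ball of $\mathbf T$ of any prescribed radius. Nearest point projection onto that ball is $1$-Lipschitz, so by uniqueness $I$ maps $N\cap S$ into it. Hence $I$ is continuous on $\overline S\cup\{-\infty\}$.

Let $\Omega_\pm=S\cap\{I_\pm\neq0\}$ and $A_\pm=\del S\cap\{I_\pm\neq0\}$. The $\xi^j_\pm$ are harmonic in $\Omega_\pm$. By (A2) and (A3), $A_\pm$ is an open arc containing $\pm i$. By the maximum principle, every component of $\Omega_\pm$ has a boundary point in $A_\pm$. So $\Omega_\pm$ is connected.

It is also simply connected. Indeed, inside a smooth Jordan curve in $\Omega_+$, minimality forces $I_-=0$ and $I_+$ to be harmonic, so that $\xi^1_++\xi^2_+>0$ there. The same applies to $\Omega_-$.

\textbf{Step 4.} \emph{The free boundary.} We claim that $v$ is constant on $S\cap\del\Omega_+$. Let $\varphi$ map the upper half-plane conformally onto $\Omega_+$, with $\infty$ in the arc $J$ which corresponds to $A_+$. Let $J'$ be the interior of the complementary interval. The sets $\{|I_+|\geq\delta\}$ are compact in $\Omega_+\cup A_+$, so $I_+\circ\varphi\to0$ along $J'$. By reflection, $\xi^j_+\circ\varphi=\Im\Xi^j$ with $\Xi^j$ holomorphic across $J'$ and real on $J'$. By \eqref{E:hopf},
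$$\big((\psi\circ\varphi)\varphi'\big)^2=\sum_j\big((\Xi^j)'\big)^2,$$
and the right side is positive on $J'$ by the Hopf lemma. So $v\circ\varphi$ extends continuously to $J'$ with a constant value $c_+$.

A path in $\Omega_+$ which ends at a boundary point pulls back under $\varphi$ to a path with an endpoint, and distinct boundary points give distinct endpoints \cite[Proposition 2.14]{Pom92}. So $v=c_+$ at all but at most two accessible points of $S\cap\del\Omega_+$. Accessible points are dense in this set, which has no isolated points since $\Omega_+$ is simply connected. The claim follows. Likewise $v$ equals a constant $c_-$ on $S\cap\del\Omega_-$.

Let $\Gamma=S\cap\{I=0\}$. It has empty interior by \eqref{E:hopf}, since $\psi\neq0$. Hence $\Gamma\subset\{v=c_+\}\cup\{v=c_-\}$.

Next we show $L_+\subset A_+$. Otherwise $I$, $x^1$ and $x^2$ vanish on a half-line of $L_+$. By reflection and the Hopf lemma, $\psi_1,\psi_2$ and $\psi$ extend to it with values in $i(0,\infty)$. So $v$ is strictly monotone along it, and some half-disc centred on it misses $\Gamma$. There the $\xi^j_\pm$ are harmonic and vanish on the diameter. Then \eqref{E:hopf} gives $\psi^2\geq0$ on the diameter, a contradiction. Similarly $L_-\subset A_-$.

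Each vertical segment in $S$ therefore starts in $\Omega_-$ and ends in $\Omega_+$. We have $v=c_-$ at its lowest point of $\Gamma$ and $v=c_+$ at its highest. As $v_s>0$, the sets $\{v=c_\pm\}$ are analytic graphs over $(-\infty,0)$ contained in $\Gamma$. By connectedness, $\Omega_+$ lies above the upper graph and $\Omega_-$ below the lower one. Since $\Gamma$ has empty interior, $c_+=c_-$.

So $\Gamma$ is an analytic graph. It avoids the corners, and hence extends analytically to a point of $E$. By \eqref{E:mono}, both $x^j$ increase along it.

\textbf{Step 5.} \emph{The constraints are inactive.} Fix $j$ and work in $\Omega_+$; the argument in $\Omega_-$ is the same. Write $x+i\xi=e^{ia}(p-iq)$, and let $B$ be the part of $\del\Omega_+$ in $\overline\Gamma\cup\overline E$. Along $B$, first $x$ increases to $\ell^j$ with $\xi=0$, and then $\xi$ increases to $\ell^j\tan a$ with $x=\ell^j$. So along $B$ the function $p=x\cos a+\xi\sin a$ is non-negative and non-decreasing, and $q=x\sin a-\xi\cos a\geq0$. On $L_+$ we have $q\leq0$ by (A3).

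Let $\hat p$ minimise energy in $\Omega_+$ subject to $\hat p=p$ on $B$. Let $\hat q$ minimise energy subject to $\hat q=q$ on $B$ and $\hat q=0$ on $L_+$. Then $\hat p$ has no more energy than $p$, and $\hat q$ has no more than $\max\{q,0\}$.

Map $\Omega_+$ conformally to a strip with edges $B$ and $L_+$. There $\hat p$ is the bounded harmonic function with non-decreasing Dirichlet data on one edge and zero Neumann data on the other. By translation invariance and the maximum principle, it is non-negative and non-decreasing along $L_+$. The imaginary part of $e^{ia}(\hat p-i\hat q)$ then has non-negative boundary values, so it is non-negative.

Replacing $x+i\xi$ by $e^{ia}(\hat p-i\hat q)$ in $\Omega_+$ thus preserves admissibility. Minimality forces $p=\hat p$ and $q=\hat q\geq0$, which is (C2). Smoothness up to $\Gamma\cup L_\pm$ follows by reflection, and (C1) and (C3) were shown above.
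\end{proof}

\section{Uniform Estimates and the Entire Configuration}

For a configuration on $S_T$, set
$$m^j(t)=x^j(t,0),\qquad \rho(t)=m^2(t)/m^1(t).$$
The next lemma controls each of $z^1$ and $z^2$ at its own scale, however small or large $\rho$ is.

\begin{lemma}\label{lemma:est}
There are absolute constants $T_0$ and $C_l$ such that every configuration obeys the following for $t\leq T-T_0$.
\begin{enumerate}
\item[(i)] $|\gamma|\leq1-c$ and $|\gamma^{(l)}|\leq C_l$.
\item[(ii)] $|z^j_\pm|\approx|\psi_j|\approx(m^j)'\approx m^j$ and $|D^lz^j_\pm|\leq C_lm^j$.
\item[(iii)] On $\Gamma$, the tangential derivative of $x^j$ and the inward normal derivative of $\xi^j_\pm$ are both $\approx m^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We increase $T_0$ finitely many times without comment.

\textbf{Step 1.} \emph{Upper bounds.} By Harnack's inequality, $m^j$ changes by a bounded factor on intervals of bounded length, and $x^j\approx m^j$ for $|s|\leq1/2$. For $1/2\leq\sigma\leq1$, the segments $[t,t+1]\times\{\pm\sigma\}$ have harmonic measure $\geq c$ in $(t-2,t+2)\times(-\sigma,\sigma)$, seen from $(t,0)$. As $x^j$ is positive and increasing in $t$, it follows that $x^j(t,\pm\sigma)\leq Cm^j(t)$. Thus $|z^j_\pm|\leq Cm^j$.

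Put $m=m^1+m^2$, and $Z=Z_\pm$ on $\Omega_\pm$. The function $|Z|^2$ is $C^1$ across $\Gamma$, has zero normal derivative on $L_\pm$, and obeys $\Delta|Z|^2=2|DZ|^2$. Hence
\begin{equation}\label{E:energy}
\int_{|t'-t|<1}|DZ|^2\leq Cm(t)^2.
\end{equation}

\textbf{Step 2.} \emph{$\Gamma$ stays away from the edges.} Since $Z_\pm$ is conformal and harmonic, $\log|Z|$ is subharmonic in $\Omega_\pm$. Being $C^1$, it is subharmonic in $S_T$. We have $|Z|(t,0)\geq cm(t)$, and $|Z|\leq Cm(t)$ on $(t-2,t+2)\times(-1,1)$. Comparison with harmonic measure in this rectangle gives $|Z|\geq cm(t)$ somewhere on $[t-1,t]\times\{\pm1\}$. On $L_\pm$, the function $|z^j_\pm|=x^j/\cos a^j_\pm=\xi^j_\pm/\sin a^j_\pm$ is non-decreasing. So $|I_\pm|\geq cm$ on $L_\pm$.

Let $\delta=1-\gamma(t)$. For $\delta<r<1$, the circle of radius $r$ about $(t,1)$ contains an arc in $\Omega_+$ from $L_+$ to $\Gamma$. The integral of $|DZ|^2$ over this arc is at least $cm(t)^2/r$. By \eqref{E:energy}, $\log(1/\delta)\leq C$. The same holds at $L_-$, so $|\gamma|\leq1-c$.

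\textbf{Step 3.} \emph{The arguments of $\psi_1$ and $\psi_2$.} Now $p$ extends evenly and $q$ oddly across $L_\pm$, to a neighbourhood of fixed width. Harnack's inequality for $x^j$ and for $p$ gives $|z^j_\pm|\approx m^j$ throughout. Also $|D^lx^j|\leq C_lm^j$ up to $L_\pm$.

On $\Gamma$ we have $q=x\sin a\geq cm^j$. In $\Omega_+\cap\{|t'-t|<1\}$, the maximum principle therefore gives
$$q(t',s)\geq cm^j(t)\cos\tfrac{\pi(t'-t)}{2}\sinh\tfrac{\pi(1-s)}{2}.$$
So $\Im\psi_j=-q_s\sin a\geq cm^j$ on $L_+$. Arguing in the same way on $L_-$, we get $|\psi_j|\approx m^j$ within a fixed distance of $L_\pm$, and
$$\pm\arg\psi_j\in[c,\pi/2]\qquad\text{on }L_\pm.$$
The functions $\arg\psi_j$ are harmonic and bounded by $\pi/2$, and the end of the half-strip has exponentially small harmonic measure. Hence $|\arg\psi_1-\arg\psi_2|\leq\pi/2-c$, and $|\arg\psi_j|\leq\pi/2-c(\delta)$ for $|s|\leq1-\delta$.

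In particular $x^j_t\geq cm^j$ at a small fixed distance from the edges. By Harnack's inequality for $x^j_t$, this holds at all points farther from the edges. So $|\psi_j|\approx(m^j)'\approx m^j$.

\textbf{Step 4.} \emph{The curve $\Gamma$.} Let $\tau'$ be the unit tangent of $\Gamma$, oriented by increasing $t$. Since $I_\pm=0$ on $\Gamma$, \eqref{E:conf} says that $(\psi\tau')^2\geq0$ there. So $\tau'=\tau$, that is, $\gamma'=-\tan\arg\psi$. Interior estimates for $\arg\psi$ now give (i), and \eqref{E:mono} gives $\del_\tau x^j\approx m^j$. Boundary estimates for $\xi^j_\pm$ complete (ii). Finally, $\xi^j_\pm\geq0$ and $\xi^j_\pm\approx m^j$ on $L_\pm$, so the quantitative Hopf lemma completes (iii).
\end{proof}

In particular $|(\log\rho)'|\leq C$. Given configurations on $S_{T_l}$ with $T_l\to\infty$, we may divide each $z^j_\pm$ by $m^j(0)$ and pass to a smooth subsequential limit on $S_\infty$. The limit obeys (C1), (C2) and Lemma \ref{lemma:est}. If $\rho_l(0)\approx1$, we may instead divide both $z^1_\pm$ and $z^2_\pm$ by $m^1(0)$, and the limit is then a configuration. The next lemma treats the case $\rho_l(0)\to0$. Put $\lambda=3\pi/10$.

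\begin{lemma}\label{lemma:plane}
Suppose that $T_l\to\infty$ and $\rho_l(0)\to0$. Then for each $t\in\R$ we have $m^1_l(t)/m^1_l(0)\to e^{\lambda t}$, and every limit point of $m^2_l(t)/m^2_l(0)$ is $\approx e^{\mu\lambda t}$.
\end{lemma}

\begin{proof}
Pass to a limit as above. Then \eqref{E:conf} becomes $\psi_1^2=(\del_s\xi^1_\pm+i\del_t\xi^1_\pm)^2$. By Lemma \ref{lemma:est}(iii),
$$\psi_1=\pm(\del_s\xi^1_\pm+i\del_t\xi^1_\pm)\qquad\text{in }\Omega_\pm.$$
So the function equal to $x^1\pm i\xi^1_\pm$ on $\Omega_\pm$ is holomorphic on the strip. Its argument is bounded, and equals $\pi/5$ on $L_+$ and $-2\pi/5$ on $L_-$. It is therefore a positive multiple of $e^{\lambda\zeta-i\pi/10}$. This proves the first claim, and shows that $\Gamma=\{s=1/3\}$.

Let $\theta=|\lambda s-\pi/10|$. On $\Omega_\pm$, with $a=a^1_\pm$ and $b=a^2_\pm$, we have $0\leq\theta\leq a$, and we define
$$\phi(s)=e^{ib}\Big(\cos b\,\frac{\cos\mu(a-\theta)}{\cos\mu a}-i\sin b\,\frac{\sin\mu(a-\theta)}{\sin\mu a}\Big).$$
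Then $\phi''=-(\mu\lambda)^2\phi$ on each side of $\Gamma$, $|\phi|\approx1$, and $\phi=1$ on $\Gamma$. Also $\phi$ obeys (C2) with $j=2$. On $\Gamma$, the one-sided derivative $\del_\theta\Re\phi$ equals $\mu(\cos2b-\cos2\mu a)/\sin2\mu a$. With $d=2\pi\mu/5$, the sum of the two one-sided derivatives is $\mu$ times
$$\frac{\cos\frac{4\pi}5-\cos d}{\sin d}+\frac{\cos\frac{2\pi}5-\cos2d}{\sin2d}=-\frac{2(2\cos d-\cos\frac\pi5)(\cos d+\cos\frac\pi5)}{\sin2d}.$$
This vanishes by \eqref{E:mu}. So $\Re\phi$ is $C^1$ in $s$.

Let $M(t)=\int_{-1}^1\Re(z^2\bar\phi)\,\ext s$. As $z^2$ and $\phi$ lie in a common acute sector, $M\approx m^2$. When we integrate by parts twice in $s$ all boundary terms cancel, and we get $M''=(\mu\lambda)^2M$. Since $M$ is bounded as $t\to-\infty$, it equals $M(0)e^{\mu\lambda t}$.
\end{proof}

\begin{prop}\label{prop:entire}
There is a configuration on $S_\infty$ such that $\rho\approx1$ for $t\leq0$ and, as $t\to\infty$, $t^{-1}\log m^1\to\lambda$ and $t^{-1}\log m^2\to\mu\lambda$.
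\end{prop}

\begin{proof}
Since $\mu<1$, Lemma \ref{lemma:plane} and a contradiction argument give absolute constants $h>0$, $T_1\geq T_0+h$ and $\rho_0\in(0,1)$ such that, for every configuration and every $t\leq T-T_1$,
\begin{equation}\label{E:repel}
\rho(t)\leq\rho_0\quad\Longrightarrow\quad\rho(t+h)\leq\tfrac12\rho(t)\ \text{ and }\ \rho(t-h)\geq2\rho(t).
\end{equation}
Exchanging $j=1$ with $j=2$ and $s$ with $-s$ takes configurations to configurations. So \eqref{E:repel} also holds for $1/\rho$.

Consider the configurations of Proposition \ref{prop:exist}. As $x^1=1$ on $\{t=0\}$, we have $m^1(-T_1)\geq c$, and so $\rho(-T_1)\leq C\eps$. For small $\eps$, \eqref{E:repel} gives a largest $t_\eps<-T_1$ with $\rho(t_\eps)=\rho_0$. Since $|(\log\rho)'|\leq C$, we have $t_\eps\to-\infty$ as $\eps\to0$. Translate $t_\eps$ to $0$, normalise, and pass to a limit. This is a configuration on $S_\infty$ with $\rho(0)=\rho_0$ and $\rho\leq\rho_0$ on $[0,\infty)$.

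By \eqref{E:repel}, $\rho\to0$ as $t\to\infty$. Apply Lemma \ref{lemma:plane} to translates. For each fixed $h'>0$, as $t\to\infty$, the increment of $\log m^1$ over $[t,t+h']$ tends to $\lambda h'$, and that of $\log m^2$ is eventually within $C$ of $\mu\lambda h'$. Letting $h'\to\infty$ gives the two growth rates.

Finally, the sequence $\rho(-lh)$, $l=0,1,\dots$, changes by a bounded factor at each step. It increases when it is below $\rho_0$ and decreases when it is above $1/\rho_0$. Hence $\rho\approx1$ for $t\leq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}(i)}

Take the configuration of Proposition \ref{prop:entire}. We identify $\R^4$ with $\C^2$ and $P_0$ with $\C\times\{0\}$.

\textbf{Step 1.} \emph{The half-faces are graphs.} On $\Omega_\pm$ let
$$w=x^1\pm i\xi^1_\pm,\qquad \chi=\pm(\del_s\xi^1_\pm+i\del_t\xi^1_\pm)/\psi_1.$$
By Lemma \ref{lemma:est}, $\chi$ is a bounded holomorphic function. We have
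$$2\del w=\psi_1(1+\chi),\qquad2\del\bar w=\psi_1(1-\chi),\qquad\det Dw=|\psi_1|^2\Re\chi.$$
On $\Gamma$, Lemma \ref{lemma:est}(iii) gives $\Re\chi\geq c$. On $L_\pm$ we have $\det Dw=\mp p_tq_s\geq0$. So $\Re\chi\geq0$ in $\Omega_\pm$.

Thus $\del\bar w/\del w$ is holomorphic, has modulus at most $1$, and has modulus at most $1-c$ on $\Gamma$. By (C2), $w$ extends harmonically across $L_\pm$ by reflection in the domain and the target, which preserves this modulus. The maximum principle on the doubled domain gives $|\del\bar w/\del w|\leq1-c$ everywhere. Therefore $\det Dw\geq c(m^1)^2$.

So $z^1_\pm$ is a local diffeomorphism from $\overline{\Omega_\pm}$ to the sector $\{0\leq\arg z\leq a^1_\pm\}\setminus\{0\}$, taking edges to edges. It is proper, because $|z^1_\pm|\approx m^1$ and $(\log m^1)'\approx1$. Hence it is a diffeomorphism. Let $F_+$ be the image of $(z^1_+,z^2_+)$, and $F_-$ the image of $(z^1_-,\overline{z^2_-})$. These are minimal graphs over sectors of angles $\pi/5$ and $2\pi/5$. At distance $\approx m^1(t)$ from the origin, their height is $\approx m^2(t)$ and their slope is at most $C\rho(t)$.

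\textbf{Step 2.} \emph{The varifold.} Let $\omega=e^{2\pi i/5}$. The isometries
$$R(z^1,z^2)=(\omega z^1,\omega^2z^2),\qquad K(z^1,z^2)=(\overline{z^1},\overline{z^2})$$
generate a dihedral group $G$ of order $10$. Define
$$V=\sum_{g\in G}g_\#\big(|F_+|+|F_-|\big).$$
By (C2), the image of $L_+$ lies in the fixed plane of $RK$, the image of $L_-$ lies in the fixed plane of $R^2K$, and the conormals there are orthogonal to these planes. So each half-face continues smoothly into its mirror image, and these conormals cancel.

The image of $\Gamma$ lies in the fixed plane $\R^2$ of $K$, and is a common edge of $F_\pm$ and $KF_\pm$. Let $\nu$ be the upward unit normal of $\Gamma$. By conformality, the outward conormal of $F_\pm$ has $\R^2$-component
$$\mp\,\del_\nu(x^1,x^2)\,/\,|\del_\tau(x^1,x^2)|.$$
These two components are opposite, as $x^1$ and $x^2$ are smooth across $\Gamma$. The components orthogonal to $\R^2$ cancel with their images under $K$. Hence $V$ is stationary.

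The images of $F_+$ cover $P_0$ once and those of $F_-$ cover it twice. Each is joined to a mirror image along both edges. So $V$ is the graph of a Lipschitz $3$-valued function $f$. By Step 1 and Proposition \ref{prop:entire}, $f(0)=3\llbracket0\rrbracket$, and at infinity $|Df|\to0$ and $|f(x)|=|x|^{\mu+o(1)}$.

\textbf{Step 3.} \emph{The tangent cone.} Rescaling $V$ about $0$ amounts to translating in $t$ and normalising. So any tangent cone at $0$ is built in the same way from a configuration with $\rho\approx1$. Its half-faces are conical minimal surfaces, hence planar. The image of $\Gamma$ is thus a ray through some $e=(\cos\sigma,\sin\sigma)\in\R^2$ with $0<\sigma<\pi/2$. The faces at this ray are the planar sectors between $e$ and $R^{\pm1}e$, $R^{\pm2}e$, whose angles $d_1,d_2$ lie in $(0,\pi)$.

Let $\perp$ denote projection orthogonal to $e$. Stationarity says that
$$\frac{(Re+R^{-1}e)^\perp}{\sin d_1}+\frac{(R^2e+R^{-2}e)^\perp}{\sin d_2}=0.$$
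Since $\sum_{l=0}^4R^l=0$, the two numerators are opposite and $\cos d_1+\cos d_2=-1/2$. The numerators are non-zero because $0<\sigma<\pi/2$. So $\sin d_1=\sin d_2$, and therefore $\cos d_1=\cos d_2=-1/4$. This determines $\sigma=\pi/4$, and says that the five points $R^le$ are the vertices of a regular simplex. \qed

\part{Codimension One and Conclusion}\label{part:one}

\section{A Transmission Problem}

Let $\W=\{x\in\R^2\setminus\{0\}:|\arg x|<\pi/3\}$ and $\kappa\in\{2,3\}$. On $\W$ define
$$(\vartheta,\Phi)=\begin{cases}(\kappa,\ x_1-x_2/\sqrt3)&\text{if }x_2\geq0,\\(1,\ x_1-\sqrt3\,x_2)&\text{if }x_2<0.\end{cases}$$
Then $\Phi$ is continuous, vanishes on the upper side of $\W$, and has zero normal derivative on the lower side.

Fix a smooth even function $F$ with $c\leq F''\leq C$ and $F(r)=\sqrt{1+r^2}$ for $|r|\leq3$. Put $b(r)=F'(r)/r$. By a \emph{solution} we mean a weak solution of
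\begin{equation}\label{E:trans}
\dvg\big(\vartheta\,b(|Du|)Du\big)=0
\end{equation}
which vanishes on the upper side and obeys the natural boundary condition on the lower side. This is the Euler--Lagrange equation of the strictly convex functional $\int\vartheta F(|Du|)$, so the comparison principle holds. If $u$ is a solution, so is $u^{(r)}(x)=u(rx)/r$. We write $u_i=\del_iu$, and $\sigma=\vartheta\,b(|Du|)u_2$ for the flux in the $x_2$ direction.

\begin{lemma}\label{lemma:trans}
Let $u$ be a solution in $\W\cap B_{r_0}$.
\begin{enumerate}
\item[(i)] For $r<r_0/2$, on each half of $\W\cap\{2r/3<|x|<3r/2\}$ we have
$$|Du|+r^\alpha[Du]_\alpha\leq Cr^{-1}\sup_{r/2<|x|<2r}|u|,$$
for an absolute $\alpha>0$. The map $(u_1,\sigma)$ is continuous across $\{x_2=0\}$, and is either constant or open.
\item[(ii)] If $u$ is homogeneous of degree one, then it is a multiple of $\Phi$.
\item[(iii)] For $0<h\leq3/2$, the function $h\Phi$ is a subsolution, a solution or a supersolution according as $9-\kappa^2-4(\kappa^2-3)h^2$ is positive, zero or negative.
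\item[(iv)] Suppose $|Du|\leq3$. Let $\Sigma_\pm$ be the graph of $u$ over $\{\pm x_2>0\}$. Let $H$ be the group of order $12$ generated by the reflections of $\R^3$ in $P_0$ and in the vertical planes over $\{\arg x=0\}$ and $\{\arg x=\pi/3\}$. Then
$$V_u=\sum_{g\in H}g_\#\big(\kappa|\Sigma_+|+|\Sigma_-|\big)$$
is a stationary $2(\kappa+1)$-valued Lipschitz graph over $B^2_{r_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near the sides of $\W$ we reflect, so it suffices to work where $\vartheta$ depends only on $x_2$. Difference quotients in $x_1$ show that $u_1\in W^{1,2}_{\mathrm{loc}}$ solves $\dvg(MDu_1)=0$. Here $M$ is $\vartheta$ times the Hessian of $F(|\cdot|)$ at $Du$, and is uniformly elliptic. Moreover
$$\del_1\sigma=(MDu_1)_2,\qquad\del_2\sigma=-(MDu_1)_1.$$
The De Giorgi--Nash and Caccioppoli estimates bound the integral of $|Du_1|^2$ over balls of radius $\varrho$ by a multiple of $\varrho^{2\alpha}$. By Morrey's lemma, $u_1$ and $\sigma$ are H\"older continuous, with the stated estimate. On each half, $u_2$ is a Lipschitz function of $(u_1,\sigma)$. The displayed equations also show that $(u_1,-\sigma)$ is quasiregular, and a non-constant quasiregular map is open \cite{AIM09}.

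(ii) On each half, $D^2u$ annihilates $x$ and is trace-free with respect to $M$. So it vanishes. The boundary conditions and continuity give the claim.

(iii) Above and below the axis, the flux of $h\Phi$ equals respectively
$$\sigma_+(h)=-\tfrac{\kappa}{\sqrt3}\,h\,b\big(\tfrac{2h}{\sqrt3}\big),\qquad\sigma_-(h)=-\sqrt3\,h\,b(2h).$$
The left side of \eqref{E:trans} is $\sigma_+-\sigma_-$ times length measure on the axis. Since $b(r)=(1+r^2)^{-1/2}$ for $r\leq3$, this has the sign of $9(1+4h^2/3)-\kappa^2(1+4h^2)$.

(iv) The surfaces $\Sigma_\pm$ are minimal. Along the outer edge of $\Sigma_-$, its conormal cancels with that of its mirror image. Along the straight edge of $\Sigma_+$, its conormal cancels with that of its rotation by $\pi$ about this edge.

Along the common edge, the outward conormal of $\Sigma_\pm$ has component $\mp u_2/\sqrt{1+|Du|^2}$ along the upward unit normal of the edge within the plane $\{x_2=0\}$. With the weights $\kappa$ and $1$ these cancel, because $\sigma$ is continuous. The remaining components cancel by reflection. Finally, the images of each of $\Sigma_\pm$ cover the disc twice.
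\end{proof}

For $\eps>0$, let $u_\eps$ be the solution in $\W\cap B_1$ which equals $\eps\Phi$ on $\{|x|=1\}$. By comparison with constants, $0\leq u_\eps\leq2\eps$.

\section{Proof of Theorem \ref{thm:B}(ii)}

Let $\kappa=2$ and $h_*=\sqrt5/2$. By Lemma \ref{lemma:trans}(iii), $h\Phi$ is a strict subsolution for $0<h<h_*$, and a solution for $h=h_*$.

\textbf{Step 1.} \emph{An entire solution.} For small $\eps$, comparison gives $\eps\Phi\leq u_\eps\leq h_*\Phi$. For $r<1$ we then have $u_\eps^{(r)}\geq\eps\Phi$, and so $u^{(r)}_\eps\geq u_\eps$ by comparison again. Thus $u_\eps/|x|$ is non-increasing along rays. As $r\downarrow0$, the functions $u_\eps^{(r)}$ increase to a homogeneous solution, which must be $h_*\Phi$.

Choose $r_\eps$ with $u_\eps^{(r_\eps)}(1,0)=h_*/2$. Since $u_\eps\leq2\eps$, we have $r_\eps\to0$ as $\eps\to0$. A subsequence of $u_\eps^{(r_\eps)}$ converges to a solution $u$ on $\W$. It obeys $0\leq u\leq h_*\Phi$ and $u(1,0)=h_*/2$, and $u/|x|$ is non-increasing along rays. By Lemma \ref{lemma:trans},
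$$u^{(r)}\to h_*\Phi\ \text{ as }r\to0,\qquad u^{(r)}\to0\ \text{ as }r\to\infty,$$
in $C^1$ on each half, locally away from the origin.

\textbf{Step 2.} \emph{The gradient bound.} The map $(u_1,\sigma)$ therefore extends continuously to $\overline\W\cup\{\infty\}$. It equals $(h_*,\sigma_\pm(h_*))$ at the origin and $(0,0)$ at infinity. On each side of $\W$, the boundary condition makes $Du$ parallel to $D\Phi$. So the two sides are mapped into the graphs of the functions $\sigma_\pm:\R\to\R$. By Lemma \ref{lemma:trans}(i), the image $D$ of $\W$ is a bounded connected open set whose boundary lies in these two graphs.

The regions above both graphs and below both graphs are connected and unbounded, so they do not meet $D$. Being open, $D$ lies strictly between the graphs. The graphs meet over $0$ and over $h_*$, and both meeting points lie in $\overline D$. By connectedness,
$$0<u_1<h_*,\qquad\sigma_-(u_1)<\sigma<\sigma_+(u_1)<0.$$
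Now $b(|Du|)u_2$ is odd and increasing in $u_2$, and $\vartheta\geq1$. So $|\sigma|\leq|\sigma_-(u_1)|$ gives $|u_2|\leq\sqrt3\,u_1$. Hence $|Du|\leq2h_*=\sqrt5<3$.

By Lemma \ref{lemma:trans}(iv), $V_u$ is an entire stationary $6$-valued Lipschitz graph. Its slope tends to $0$ at infinity, and its tangent cone at the origin is $V_{h_*\Phi}$. \qed

\section{Proof of Theorem \ref{thm:C}}

Let $\kappa=3$. Now $h\Phi$ is a strict supersolution for all $h\in(0,3/2]$. Fix a small $\eps$ and put $u=u_\eps$. Then $0<u\leq\eps\Phi$ in $\W\cap B_1$, and $|Du|\leq C\eps\leq 3$ in $\W\cap B_{1/2}$. Comparison gives $u^{(r)}\leq u$ for $r<1$, so $u/|x|$ is non-decreasing along rays. By Lemma \ref{lemma:trans}, $u^{(r)}\to0$ as $r\to0$, and $Du\to0$ at the origin.

\textbf{Step 1.} \emph{The profile.} Use the coordinates $t=\log|x|$ and $\theta=\arg x$, and write $\Phi=e^t\phi(\theta)$. Then $\phi''=-\phi$ on each half, $\vartheta\phi'$ is continuous, and $\int\vartheta\phi^2\,\ext\theta=4\pi/3$. Define
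$$h(t)=\frac3{4\pi}\,e^{-t}\int_{-\pi/3}^{\pi/3}\vartheta\,u\,\phi\,\ext\theta.$$
This is positive and non-decreasing, and tends to $0$ as $t\to-\infty$. We claim that
\begin{equation}\label{E:profile}
u^{(e^t)}/h(t)\to\Phi\qquad\text{as }t\to-\infty,
\end{equation}
in $C^1$ on each half, locally away from the origin.

View \eqref{E:trans} as a linear uniformly elliptic equation, and reflect evenly across the lower side. By Harnack's inequality and, at the upper side, the Carleson estimate \cite{CFMS81}, the functions in \eqref{E:profile} are locally uniformly bounded. By Lemma \ref{lemma:trans}(i), they subconverge to some $w\geq0$ on $\W$. It solves $\dvg(\vartheta Dw)=0$ with the same boundary conditions, and $w/|x|$ is non-decreasing along rays.

The function $\tilde h$ defined from $w$ as above obeys $\tilde h''+2\tilde h'=0$ and $\tilde h(0)=1$. It is non-negative and non-decreasing on $\R$, so $\tilde h\equiv1$. Hence $w/|x|$ is constant along rays, and $w=\Phi$. This proves \eqref{E:profile}.

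\textbf{Step 2.} \emph{The rate.} Fix a smooth compactly supported $\beta\geq0$ with $\int\beta=1$, and put $\bar h(t_0)=\int h(t)\beta(t-t_0)\,\ext t$. By \eqref{E:profile}, $\bar h=(1+o(1))h$ and $\bar h'=o(h)$ as $t_0\to-\infty$. Testing \eqref{E:trans} with $\varphi=e^{-t}\beta(t-t_0)\phi(\theta)$ gives
$$\int\vartheta\,Du\cdot D\varphi\,\ext x=\int\vartheta\big(1-b(|Du|)\big)Du\cdot D\varphi\,\ext x.$$
After integrating by parts, the left side is $-\frac{4\pi}3(\bar h''+2\bar h')(t_0)$. We have $1-b(r)=r^2/2+O(r^4)$ and $\int|D\varphi|\,\ext x\leq C$. So by \eqref{E:profile}, the right side is
$$\tfrac12h(t_0)^3\Big(\int\vartheta|D\Phi|^2D\Phi\cdot D\varphi\,\ext x+o(1)\Big).$$
The field $\vartheta|D\Phi|^2D\Phi$ is constant on each half and tangent to the lower side. Its second component is $-4/\sqrt3$ above the axis and $-12/\sqrt3$ below. Since $\int\varphi(x_1,0)\,\ext x_1=1$, the last integral equals $-8/\sqrt3$.

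Thus $Y=\bar h+\bar h'/2$ obeys $Y=(1+o(1))h$ and
$$Y'=\big(\tfrac{\sqrt3}{2\pi}+o(1)\big)Y^3.$$
Integrating, $h(t)^{-2}=(\frac{\sqrt3}\pi+o(1))|t|$. Together with \eqref{E:profile}, this gives
\begin{equation}\label{E:log}
u(x)=\big|\log|x|\big|^{-1/2}\Big(\big(\pi/\sqrt3\big)^{1/2}\Phi(x)+o(|x|)\Big)\qquad\text{as }x\to0.
\end{equation}

\textbf{Step 3.} \emph{The varifold.} The graph $V_u$ over $B^2_{1/2}$ is $8$-valued and stationary, with slope at most $C\eps$. Dilate it by $2$, take the product with $\R^{n-2}$, include it in $\R^{n+k}$, and add $(Q-8)|P_0|$. Call the result $V$. Since $Du\to0$ at the origin, $V$ has the unique tangent cone $Q|P_0|$ at each point of $\{0\}\times\R^{n-2}$. The excess asymptotics follow from \eqref{E:log} and dominated convergence.

Suppose that $\Theta_V<Q$ over $B^n_\varrho(x)$. Then this ball misses $\{0\}\times\R^{n-2}$, so $B^n_{\varrho/2}(x)$ projects into an open sector of $\R^2$ of angle $\pi/3$. Up to symmetry, this sector lies in $\W$ or in $\{0<\arg x<2\pi/3\}$. Over the first, $V_u$ is the sum of its parts above and below $P_0$, each stationary and $4$-valued. Over the second, it is a sum of smooth minimal graphs. This gives the required splitting. \qed

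\section{Proof of Theorem \ref{thm:A}}

For $Q=2$, \cite[Theorem B]{BKMW25} states that the Lipschitz estimate holds, with $\eps$ and $C$ depending only on $n$ and $k$. Applying it to $2\llbracket f\rrbracket$ gives the case $Q=1$.

Let $f$ be either function in Theorem \ref{thm:B}, with $Q_0\in\{3,6\}$ values and graph $V$. Since $|Df|\to0$ at infinity, $V$ blows down to $Q_0|P_0|$. By the monotonicity formula, $\Theta_V\leq Q_0$. Equality at a point would make $V$ a cone about that point, and hence a translate of $Q_0|P_0|$, which it is not. So $\Theta_V<Q_0$ everywhere.

Let $Q\geq Q_0$, and regard the values of $f$ as lying in $\R^k$. For $(x',x'')\in\R^2\times\R^{n-2}$ and $l=1,2,\dots$, put
$$f_l(x',x'')=l^{-1}f(lx')+(Q-Q_0)\llbracket0\rrbracket.$$
These functions are uniformly Lipschitz, and $\sup_{B_1^n}|f_l|\to0$. Their graphs are stationary, have density $<Q$, and have the same non-planar tangent cone at the origin. In particular $\Lip(f_l|_{B^n_{1/2}})\geq c$ for all $l$, while $\|f_l\|_{L^2(B^n_1)}\to0$. So the Lipschitz estimate fails for $(n,k,Q)$. \qed

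\begin{thebibliography}{BKMW25}

\bibitem[AS88]{AS88} D.~Adams and L.~Simon, Rates of asymptotic convergence near isolated singularities of geometric extrema, \emph{Indiana Univ. Math. J.} 37 (1988), 225--254.

\bibitem[All72]{All72} W.~K.~Allard, On the first variation of a varifold, \emph{Ann. of Math.} 95 (1972), 417--491.

\bibitem[AIM09]{AIM09} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem[BK17]{BK17} S.~Becker-Kahn, Transverse singularities of minimal two-valued graphs in arbitrary codimension, \emph{J. Differential Geom.} 107 (2017), 241--325.

\bibitem[BKMW25]{BKMW25} S.~Becker-Kahn, P.~Minter and N.~Wickramasekera, On the nature of stationary integral varifolds near multiplicity 2 planes, arXiv:2507.13148.

\bibitem[CFMS81]{CFMS81} L.~Caffarelli, E.~Fabes, S.~Mortola and S.~Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, \emph{Indiana Univ. Math. J.} 30 (1981), 621--640.

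\bibitem[CM26]{CM26} T.~H.~Colding and W.~P.~Minicozzi II, Height of minimal surfaces: sharp thresholds, arXiv:2610.23629.

\bibitem[DHLS26]{DHLS26} C.~De~Lellis, J.~Hirsch, Z.~Lihn and L.~Spolaor, Stationary varifolds with singularities II, arXiv:2609.20647.

\bibitem[GS92]{GS92} M.~Gromov and R.~Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, \emph{Publ. Math. IH\'ES} 76 (1992), 165--246.

\bibitem[HS24]{HS24} J.~Hirsch and L.~Spolaor, Dimension of the singular set for 2-valued stationary Lipschitz graphs, arXiv:2401.00279.

\bibitem[KS93]{KS93} N.~Korevaar and R.~Schoen, Sobolev spaces and harmonic maps for metric space targets, \emph{Comm. Anal. Geom.} 1 (1993), 561--659.

\bibitem[KMW26]{KMW26} B.~Krummel, P.~Minter and N.~Wickramasekera, A branch set stratification for stationary varifolds with epsilon-regularity, arXiv:2606.01511.

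\bibitem[Luc26]{Luc26} M.~Luchese, $C^{1,\alpha}$ regularity of $W^{2,2}$ $Q$-valued maps with small Laplacian, arXiv:2611.17317.

\bibitem[MY08]{MY08} C.~Mese and S.~Yamada, Local uniformization and free boundary regularity of minimal singular surfaces, arXiv:0806.0278.

\bibitem[MW24]{MW24} P.~Minter and N.~Wickramasekera, A structure theory for stable codimension 1 integral varifolds with applications to area minimising hypersurfaces mod $p$, \emph{J. Amer. Math. Soc.} 37 (2024), 861--927.

\bibitem[OAI26]{OAI26} OpenAI, A codimension-one bound for the singular set of a stationary integral varifold, preprint, 2026, github.com/openai/math.

\bibitem[Pom92]{Pom92} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[Sta26]{Sta26} S.~Stanbury, Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces, arXiv:2611.14409.

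\end{thebibliography}

\end{document}
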